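\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{corollary}[theorem]{Corollary}

\title{Defective Clique Enumeration with Worst-Case Optimal\\ Search Space beyond Constant $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-defective clique is a vertex set with at most $k$ non-adjacent pairs. Jang, Nam, Park and Kim enumerate the maximal ones in an $n$-vertex graph with search space $O(3^{n/3}n^k)$. This is worst-case optimal for constant $k$, but exceeds $2^n$ once $k$ is of order $n/\log n$. We remove the restriction to constant $k$. For all $1\le k\le n/2$, we prove that the worst-case number of maximal $k$-defective cliques is, up to absolute constants,
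\[
k^{-1/2}\min_{0<x\le1}x^{-k}\lambda(x)^n,\qquad
\lambda(x)=\max\{(3+3x+x^3)^{1/3},\,(4+6x+4x^3+x^6)^{1/4},\,1+x\},
\]
and we give a branch-and-bound algorithm whose search space has the same order. The three terms correspond to triangles, copies of $K_4$ and a star in the complement graph. For $k>n/2$ we also obtain optimality up to a constant, except when $n\ll k\ll n\log n$, where a factor $O(\sqrt{\log n})$ remains.
\end{abstract}

\section{Introduction}

Dense groups in measured networks are seldom perfect cliques, because some interactions go unobserved. The \emph{$k$-defective clique}, introduced by Yu et al.~\cite{yu} to predict protein interactions, allows for this by tolerating $k$ missing edges. We study the enumeration of the inclusion-maximal $k$-defective cliques. Let $M(n,k)$ be their largest possible number in an $n$-vertex graph. An algorithm that visits each of them has a search space of size at least $M(n,k)$ on some input, so this is the benchmark for worst-case optimality.

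\paragraph{Existing algorithms and limitations.}
For ordinary cliques, the bound $3^{n/3}$ of Moon and Moser~\cite{mm} is matched by the algorithm of Tomita et al.~\cite{tomita}. For $k\ge1$, Dai et al.~\cite{dai} obtained a search space of size $O(\beta_k^n)$, where $\beta_k<2$ tends to $2$ as $k$ grows. The best previous result, due to Jang et al.~\cite{jang}, is
\[
3^{n/3}\binom{n/3}{k}\le M(n,k)=O(3^{n/3}n^k)\qquad(3\mid n),
\]
with an algorithm achieving the upper bound. The two sides differ by a factor of at least $3^kk!$, so optimality follows only for constant $k$. When $k$ is proportional to $n$, neither upper bound improves on the base $2$ of exhaustive search.

\paragraph{Contributions.}
Let $D_t(x)=\sum_{j=1}^t\binom tjx^{\binom j2}$, so that $D_3=3+3x+x^3$ and $D_4=4+6x+4x^3+x^6$. Put
\[
\lambda(x)=\max\{D_3(x)^{1/3},\,D_4(x)^{1/4},\,1+x\}.
\]
Let $s$ be the largest integer with $s\le n$ and $\binom s2\le k$, and define
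\[
T(n,k)=\begin{cases}
\displaystyle k^{-1/2}\min_{0<x\le1}x^{-k}\lambda(x)^n&\text{if }1\le k\le n/2,\\[2mm]
\displaystyle\binom{n}{\max\{s,\lceil n/2\rceil\}}&\text{if }k>n/2.
\end{cases}
\]
Every implied constant in this paper is absolute; in particular, none depends on $k$.

\begin{theorem}\label{thm:main}
For all $n,k\ge1$, the maximal $k$-defective cliques of an $n$-vertex graph can be enumerated with search space $O(T(n,k))$, in $O(n^2T(n,k))$ time and polynomial space. There is a constant $\gamma_0$ such that $M(n,k)=\Theta(T(n,k))$ if $k\le n/2$ or $k>\gamma_0n\log n$. For the remaining $k$, we have $M(n,k)=\Omega(\sqrt{n/k}\;T(n,k))$.
\end{theorem}

Thus the search space is optimal up to a constant whenever $k=O(n)$ or $k=\Omega(n\log n)$, and up to $O(\sqrt{\log n})$ for every $k$. For $k=O(n^{2/3})$, the formula reduces to $\Theta(3^{n/3}\binom{n/3}{k})$, so the construction of~\cite{jang} is tight there. For larger $k$ the extremal structure changes. Table~\ref{tab} evaluates the formula numerically; the proofs do not use these values.

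\begin{table}[ht]
\centering\small
\caption{The base $b$ in $M(n,k)=b^{n+o(n)}$ for fixed $k/n$. The bounds of~\cite{dai,jang} give only $b\le2$. The structure changes at $k/n\approx0.176$, $0.209$, $0.324$ and $0.467$.}\label{tab}
\smallskip
\begin{tabular}{lccccccc}
\toprule
$k/n$&0.01&0.05&0.1&0.2&0.3&0.4&0.5\\
\midrule
$b$&1.51&1.66&1.78&1.89&1.95&1.98&2\\
components of $\overline G$&$K_3$&$K_3$&$K_3$&$K_3,K_4$&$K_4$&$K_4$, star&star\\
\bottomrule
\end{tabular}
\end{table}

\begin{itemize}
\item We give a branching rule that stops once the undecided vertices split into small independent pieces (Section~\ref{sec:alg}).
\item We prove a sharp weighted form of the Moon--Moser theorem for dominating sets (Section~\ref{sec:measure}). It determines the exponential growth of $M(n,k)$.
\item We show that near-extremal branches end with linearly many pieces. This yields the factor $k^{-1/2}$ and matches our lower bound (Section~\ref{sec:analysis}).
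\item We improve the degeneracy bound of~\cite{jang} by a factor $(k/e)^k$ (Section~\ref{sec:degen}), and we treat $k>n/2$ (Section~\ref{sec:large}).
\end{itemize}

\section{Preliminaries}

Let $G=(V,E)$ be the input graph and $H=\overline G$ its complement. \emph{Neighbors, degrees and components refer to $H$ unless we say otherwise.} Write $e(S)$ for the number of edges of $H[S]$. A \emph{solution} is an inclusion-maximal set $S$ with $e(S)\le k$. A set is \emph{dominating} if every vertex outside it has a neighbor in it. The following is immediate.

\begin{property}\label{prop:dom}
Every solution is dominating, and every dominating set $S$ with $e(S)=k$ is a solution.
\end{property}

We use a parameter $x\in(0,1]$ and abbreviate
\[
y=1-x,\qquad P=1+x,\qquad z=x^2y,\qquad\lambda=\lambda(x).
\]
Note that $P\le\lambda\le3^{1/3}P$. The symbol $\Omega(y)$ denotes a quantity that is at least a positive absolute constant times $y$, uniformly in $x$.

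\subsection{Problem Statement}
Given $G$ and $k\ge1$, the task is to output each solution once. A minimum size $q$, as in~\cite{jang}, can be imposed by filtering the output. The \emph{search space} is the number of nodes of the recursion tree after suppressing nodes with exactly one child. Such nodes only discard infeasible choices, and their cost is included in our time bounds.

\subsection{Related Works}
\paragraph{Defective cliques.}
Finding one \emph{maximum} defective clique does not require listing the maximal ones, and faster algorithms are known for that problem~\cite{chang,luo,yang}. We borrow two ideas from this literature. Branching first on vertices that introduce missing edges appears in~\cite{chang,dai}. Stopping early at structured instances is used in~\cite{yang}.

\paragraph{Counting and branching.}
Bj\"orklund et al.~\cite{bhkk} and Cutler and Radcliffe~\cite{cr} bound the number of dominating sets under degree restrictions. Bliznets and Sagunov~\cite{bs} count minimal partial vertex covers, which are complements of our solutions, in graphs of bounded degree. We allow arbitrary degrees and weight each set by its induced edges. Our analysis is an instance of measure and conquer~\cite{fgk}.

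\section{A New Branch-and-Bound Algorithm}

\subsection{Branching Down to Small Pieces}\label{sec:alg}

An \emph{instance} $(S,C)$ consists of the chosen vertices $S$ and the undecided vertices $C$. For $v\in C$, let $c(v)$ and $d(v)$ be its numbers of neighbors in $S$ and in $C$. Call $v$ \emph{open} if $c(v)=0$ and \emph{charged} otherwise. The \emph{rank} of the instance is the maximum of $3$ and all the numbers $d(v)+\min\{c(v),1\}$. It cannot increase when a vertex is removed from $C$, whether or not that vertex is added to $S$. A component of $H[C]$ is \emph{small} if it is complete and has at most four vertices.

The algorithm has a threshold $L\in[36,\infty]$. It selects a branching vertex $b\in C$ by the first applicable rule:
\begin{itemize}
\item[R1.] a vertex with $c(b)\ge2$;
\item[R2.] if the rank is at least $L$, a vertex attaining the rank;
\item[R3.] a vertex with $c(b)=1$ and $d(b)\ge1$;
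\item[R4.] a vertex maximizing $d(b)$ outside the small components, with ties broken in favor of one that has a neighbor $w\in C$ with $d(w)<d(b)$.
\end{itemize}

An instance is \emph{terminal} if no rule applies. Each component of $H[C]$ is then either a single vertex with $c=1$ or an open $K_t$ with $t\le4$. The components other than open single vertices are its \emph{pieces}. A \emph{completion} is a set $S\cup Y$ where $Y\subseteq C$ meets every open component. It is \emph{admissible} if either
\begin{itemize}
\item $e(S\cup Y)=k$, or
\item $e(S\cup Y)<k$ and $Y$ \emph{saturates} every piece, that is, $Y$ contains every charged vertex and at least two vertices of every open piece.
\end{itemize}

\begin{center}
\fbox{\parbox{0.9\textwidth}{\textbf{Algorithm 1.} Call $\mathrm{branch}(\emptyset,V)$, where $\mathrm{branch}(S,C)$ is as follows.
\begin{enumerate}
\item If $(S,C)$ is terminal, list its admissible completions, output those that are solutions, and return.
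\item Select $b$ by R1--R4 and call $\mathrm{branch}(S,C\setminus\{b\})$.
\item If $e(S)+c(b)\le k$, call $\mathrm{branch}(S\cup\{b\},C\setminus\{b\})$.
\end{enumerate}}}
\end{center}

\begin{lemma}\label{lem:correct}
Algorithm~1 outputs each solution once. Its search space is at most twice the total number of admissible completions, and it takes $O(n^2)$ time per node.
\end{lemma}
\begin{proof}
Let $(S,C)$ be terminal with $e(S)\le k$, and let $Y\subseteq C$ be maximal subject to $e(S\cup Y)\le k$. Then $Y$ meets every open component. If $e(S\cup Y)<k$, every vertex of $C\setminus Y$ has at least two neighbors in $S\cup Y$, so $Y$ saturates every piece. Hence $S\cup Y$ is admissible. Every solution follows a unique path to a terminal instance and arises there in this way. Moreover, every terminal instance reached has an admissible completion.

We list the completions piece by piece. Subset-sum tables for the remaining pieces, one for each kind of admissibility, avoid dead ends. The leaves of the whole tree are therefore the admissible completions, which gives the bound on its size. Only R1--R3 can produce a single child before a terminal instance, and each such step takes $O(n)$ time. Rule R4, the tables and the maximality test each take $O(n^2)$ time.
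\end{proof}

\subsection{A Measure for the Search Tree}\label{sec:measure}

Let $\mathcal T$ be the branching tree obtained by omitting the test in Step~3. Its leaves are terminal instances. For a leaf $I$, let $Z(I)$ be the sum of $x^{e(S\cup Y)}$ over all its completions. Each charged vertex contributes a factor $P$ to $Z(I)$, each open $K_t$ contributes $D_t$, and $S$ contributes $x^{e(S)}$. Define
\begin{gather*}
u_0=1,\qquad u_1=(2+x)^{1/2},\qquad u_2=D_3^{1/3},\qquad u_j=\lambda\quad(j\ge3),\\
\theta_3=(1-z/P)^{1/4},\qquad\theta_\rho=(1+z/2)^{-1/\rho}\quad(\rho\ge4).
\end{gather*}
Both sequences are nondecreasing, and $u_{t-1}^t\ge D_t$ for $t\le4$. We need the following one-variable inequalities, which are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:num}
The following hold for $x\in[0,1]$.
\begin{enumerate}
\item[(a)] $1.44\le\lambda\le P+y^2$, and $\lambda>P$ if $x\le0.8$.
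\item[(b)] For $j\ge1$, the numbers $A_j=(u_{j-1}/u_j)^4$ and $B_j=(P\theta_4^{j-1}/u_j)^4$ satisfy $A_j+B_j\le\lambda-\Omega(y)$.
\item[(c)] Let $\rho\ge3$, $\theta=\theta_\rho$ and $r=x+y\theta^{-2(\rho-2)}/P$. Then $1+xr^{\rho-1}\le P\theta^{2(\rho-1)}$. If $\rho x\ge36$, then also $\theta^{-\rho}(1+r^\rho)\le\lambda-\Omega(y)$.
\end{enumerate}
Let $Q_{j,d}=\bigl(u_{j-1}^d+(P\theta_3^{j-1})^d\bigr)/u_j^d$ and $f=(1-x^2)/10$.
\begin{enumerate}
\item[(d)] $Q_{1,2}\le0.9u_2$ and $2+x+P^2\theta_3^2\le D_3+1/32$.
\item[(e)] $Q_{1,3},Q_{2,3}\le(1-f)\lambda$ and $D_3+P^3\theta_3^6\le D_4+\frac29fD_3$.
\end{enumerate}
\end{lemma}

The \emph{level} $\rho$ of a node is the rank of its nearest ancestor, possibly itself, to which R1 does not apply. It is at least the rank of the node. With $\theta=\theta_\rho$ and $\rho'=\max\{\rho,4\}$, put
\[
\phi(0,d)=\lambda(u_d/\lambda)^{4/\rho'},\qquad
\phi(c,d)=x^{c-1}P\theta^d+(1-x^{c-1})\theta^{-d}\quad(c\ge1),
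\]
and define the measure
\[
\Phi(S,C)=x^{e(S)}\prod_{v\in C}\phi(c(v),d(v)).
\]
The level changes only at nodes where all $c(v)\le1$, and lowering it there does not increase $\Phi$. We may therefore evaluate the children of a node at the parent's level. At the root $\Phi\le\lambda^n$, and at a leaf $\Phi\ge Z$.

One case requires looking ahead. Suppose that R4 selects $b$ with $d(b)=d\in\{2,3\}$ and that all neighbors of $b$ in $C$ have degree $d$. The component of $b$ is not $K_{d+1}$, so some neighbor of $b$ has a neighbor outside the closed neighborhood of $b$. By the tie-breaking rule, the component is $d$-regular. After $b$ is excluded, R4 therefore selects a vertex of degree $d$ with a neighbor of smaller degree. We regard these two branchings as one \emph{double step} with three children. Every other branching is a single step. The \emph{ratio} of a step is the sum of the measures of its children divided by the measure of its parent.

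\begin{lemma}\label{lem:ratio}
Suppose $L\ge36/x$. Every step has ratio at most $1$. A step on an open vertex has ratio at most $1-\Omega(y)$. If $c(b)=1$ and all neighbors of $b$ in $C$ are open, the ratio is at most $(1-\Omega(xy))^{d(b)/\rho'}$.
\end{lemma}
\begin{proof}
For a neighbor $w\in C$ of $b$, put
\[
\alpha_w=\frac{\phi(c(w),d(w)-1)}{\phi(c(w),d(w))},\qquad
\beta_w=\frac{\phi(c(w)+1,d(w)-1)}{\phi(c(w),d(w))}.
\]
The ratio of a single step is at most $\bigl(\prod_w\alpha_w+x^{c(b)}\prod_w\beta_w\bigr)/\phi(c(b),d(b))$. We first bound the pairs $(\alpha_w,\beta_w)$.

If $w$ is open and $d(w)=j$, then $\alpha_w^{\rho'}=A_j\le1$. Also $\beta_w^{\rho'}\le B_j$, because $P\le\lambda$ and $\theta^{\rho'}\le\theta_4^4$. By Lemma~\ref{lem:num}(a,b),
\begin{equation}\label{eq:open}
\alpha_w^{\rho'}+x\beta_w^{\rho'}\le y+x(A_j+B_j)\le P-z-\Omega(xy)\le P\theta^{\rho'}(1-\Omega(xy)).
\end{equation}
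Here we used $y+x(P+y^2)=P-z\le P\theta^{\rho'}$.

If $w$ is charged, the numerators and the common denominator of $\alpha_w,\beta_w$ are affine in $x^{c(w)-1}\in[0,1]$. Hence $(\alpha_w,\beta_w)$ is a convex combination of
\[
(\theta,\theta)\qquad\text{and}\qquad(\theta^{-1},\theta^{-1}r_w),\qquad r_w=x+y\theta^{-2(d(w)-1)}/P,
\]
and equals the second pair if $c(w)=1$. As $d(w)\le\rho-1$, we have $r_w\le r$. Lemma~\ref{lem:num}(c) and convexity give
\begin{equation}\label{eq:charged}
\alpha_w^{\rho-1}+x\beta_w^{\rho-1}\le P\theta^{\rho-1}.
\end{equation}

\emph{Case I: $b$ is charged.} Put $d=d(b)\le\rho-1$. If $d=0$, then $\phi(c,0)=1+x^c$ settles the claim. Otherwise apply the power mean inequality, with weights $1/P$ and $x/P$, to \eqref{eq:open} and \eqref{eq:charged}. It gives $\alpha_w^d+x\beta_w^d\le P\theta^d$ for each $w$. By AM--GM,
\[
\prod\alpha_w+x\prod\beta_w\le P\theta^d,\qquad\text{and also}\qquad\prod\alpha_w\le\theta^{-d}.
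\]
Combining these with weights $x^{c(b)-1}$ and $1-x^{c(b)-1}$ shows that the ratio is at most $1$. Keeping the last factor of \eqref{eq:open} proves the final assertion of the lemma.

\emph{Case II: $b$ is open and $\rho\ge4$.} Then $d(b)=\rho$, and the ratio is at most $\max_w(\alpha_w^\rho+\beta_w^\rho)/\lambda$. For open $w$, apply Lemma~\ref{lem:num}(b). A charged neighbor occurs only under R2. It then has $c(w)=1$ and $\rho\ge36/x$, so the second part of Lemma~\ref{lem:num}(c) applies.

\emph{Case III: $b$ is open and $\rho=3$.} Rule R4 applies, $d=d(b)\in\{2,3\}$, and all neighbors $w\in C$ of $b$ are open with $d(w)\le d$. By AM--GM, branching on $b$ has ratio at most $\sum_wQ_{d(w),d}/(du_d)$. Parts (a), (d) and (e) of Lemma~\ref{lem:num} give
\[
Q_{2,2}\le(1+\tfrac1{96})u_2,\qquad Q_{3,3}\le\lambda+\tfrac29f\le(1+0.155f)\lambda.
\]
If some neighbor has smaller degree, the ratio is thus at most $0.96$ for $d=2$, and at most $1-0.23f$ for $d=3$. Otherwise we have a double step, and these bounds apply to its second branching. Its ratio is at most
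\[
\frac{0.96(2+x)+P^2\theta_3^2}{D_3}\le1-\frac{0.04}{7}
\qquad\text{or}\qquad
\frac{(1-0.23f)D_3+P^3\theta_3^6}{\lambda^4}\le1-\Bigl(0.23-\frac29\Bigr)\frac{fD_3}{\lambda^4}
\]
for $d=2$ or $d=3$, respectively. All four bounds are at most $1-\Omega(y)$.
\end{proof}

\begin{theorem}\label{thm:dom}
For every $n$-vertex graph $H$ and every $x\in(0,1]$,
\[
\sum_{S\text{ dominating}}x^{e(S)}\le\lambda(x)^n.
\]
For no $x$ can $\lambda(x)$ be replaced by a smaller number.
\end{theorem}
\begin{proof}
Take $L=\infty$. Every dominating set is a completion of a leaf of $\mathcal T$, and Lemma~\ref{lem:ratio} gives $\sum_IZ(I)\le\lambda^n$. Disjoint triangles, disjoint copies of $K_4$ and a star give sums $D_3^{n/3}$, $D_4^{n/4}$ and $P^{n-1}+1$, respectively.
\end{proof}

As $x\to0$ this recovers the Moon--Moser bound. With Property~\ref{prop:dom}, it gives $M(n,k)\le x^{-k}\lambda^n$.

\subsection{Theoretical Analysis}\label{sec:analysis}

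We prove the lower bound first, and then remove the remaining factor $\sqrt k$ from the upper bound. Throughout, $1\le k\le n/2$, and we may assume that $n$ is large.

The logarithms of $P$, $D_3^{1/3}$ and $D_4^{1/4}$ are convex functions of $\log x$. Their derivatives with respect to $\log x$ are
\[
\mu_1=\frac xP,\qquad\mu_3=\frac{x+x^3}{D_3},\qquad\mu_4=\frac{6x+12x^3+6x^6}{4D_4},
\]
and each lies in $[x/10,x]$. Near $x=1$ we have $\lambda=P$, and $\mu_1(1)=1/2$. Hence $x^{-k}\lambda^n$ has a minimizer $x_*$ at which
\begin{equation}\label{eq:saddle}
k/n=\pi_1\mu_1+\pi_3\mu_3+\pi_4\mu_4.
\end{equation}
Here the $\pi_i$ are nonnegative, sum to $1$, and vanish for the terms that do not attain $\lambda(x_*)$. In particular, $k/n\le x_*\le10k/n$.

Choose a completion of a terminal instance with probability proportional to $x^{e(S\cup Y)}$. The choices in different pieces are independent. Let $X=e(S\cup Y)-e(S)$.

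\begin{lemma}\label{lem:local}
If there are $N$ pieces, then $\Pr[X=j]=O((1+xN)^{-1/2})$ for every $j$. If $xN$ is sufficiently large and the integer $j$ is $\mathbb EX+O(1)$, then $\Pr[X=j]=\Omega((xN)^{-1/2})$.
\end{lemma}
\begin{proof}
The contribution $X_i$ of a piece lies in $\{0,\dots,6\}$. It is nonzero with probability $O(x)$, and it takes each of the values $0$ and $1$ with probability at least $x/4$. Thus $\operatorname{Var}X=\Theta(xN)$, and
\[
|\mathbb Ee^{\mathrm itX_i}|\le1-\tfrac x2\bigl(1-\cos\tfrac t2\bigr)\le e^{-xt^2/20}\qquad(|t|\le\pi).
\]
Fourier inversion gives the first claim. For the second, rescale $t$ by $(\operatorname{Var}X)^{1/2}$ in the inversion integral. Along any sequence with $xN\to\infty$, the central limit theorem for bounded summands gives pointwise convergence of the integrand to $e^{-t^2/2}$. The displayed bound gives domination. Hence $\Pr[X=j]\sim(2\pi\operatorname{Var}X)^{-1/2}$.
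\end{proof}

\begin{theorem}\label{thm:lower}
For $1\le k\le n/2$, we have $M(n,k)=\Omega(T(n,k))$.
\end{theorem}
\begin{proof}
For bounded $k$, taking $x=1/n$ shows that $T(n,k)=O(3^{n/3}n^k)$, and the disjoint triangles of~\cite{jang} suffice. Otherwise put $x=x_*$. Let $H$ consist of $\lfloor\pi_3(n-1)/3\rfloor$ triangles, $\lfloor\pi_4(n-1)/4\rfloor$ copies of $K_4$, a star with $\lfloor\pi_1(n-1)\rfloor$ leaves, and $O(1)$ isolated vertices.

Choosing the center of the star leaves a terminal instance with $\Theta(n)$ pieces and $Z=\lambda^{n-O(1)}$. All its completions are dominating, and $\mathbb EX=k+O(1)$ by \eqref{eq:saddle}. By Lemma~\ref{lem:local}, the number of completions with exactly $k$ edges is
\[
x^{-k}Z\Pr[X=k]=\Omega(x^{-k}\lambda^n/\sqrt k).
\]
They are solutions by Property~\ref{prop:dom}.
\end{proof}

For the upper bound, we show that leaves with few pieces carry little weight. Let $N(I)$ be the number of pieces of $I$.

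\begin{lemma}\label{lem:slack}
There is a constant $\gamma>0$ such that, if $36/x\le L\le360/x$, then
\[
\sum_{\text{leaves }I}Z(I)\exp\bigl(\gamma y\max\{0,n-4N(I)\}\bigr)\le\lambda^n.
\]
\end{lemma}
\begin{proof}
We use a second measure $\Psi(S,C)=x^{e(S)}\prod_{v\in C}\psi(c(v))$, where
\[
\psi(0)=\psi(1)=\lambda,\qquad\psi(c)=\frac{\lambda\omega(1+x^c)}P\quad(c\ge2),\qquad\omega=\sqrt{\frac P{1+x^2}}.
\]
Then $\omega=1+\Omega(xy)$, $\psi(2)=\lambda/\omega$, and $\psi$ is nonincreasing.

A step on a charged vertex $b$ has $\Psi$-ratio at most $P/(\lambda\omega)$ if $c(b)\ge2$, and at most $P/\lambda$ if $c(b)=1$. In the latter case, a charged neighbor $w$ has $c(w)=1$, and its presence improves the bound to $(1+x/\omega)/\lambda$. By Lemma~\ref{lem:num}(a), the $\Psi$-ratio is therefore at most $1-\Omega(y)$, except possibly when $x>0.8$, $c(b)=1$ and all neighbors of $b$ in $C$ are open.

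In this exceptional case the $\Psi$-ratio is at most $1$. Moreover $d(b)/\rho'\ge1/450$, because either R2 applies and $d(b)=\rho-1$, or R3 applies and $\rho<L\le450$. So the $\Phi$-ratio is at most $1-\Omega(y)$ by Lemma~\ref{lem:ratio}.

Finally, a single or double step on an open vertex has $\Psi$-ratio at most $(2/\lambda)^2\le(1+y)^2$, and $\Phi$-ratio at most $1-\Omega(y)$.

By H\"older's inequality, for a sufficiently small absolute $\eta>0$, every step has ratio at most $e^{-\Omega(y)}$ for the measure $\Phi^{1-\eta}\Psi^\eta$. This measure is at most $\lambda^n$ at the root. At a leaf with $i$ open single vertices it is at least $\lambda^{\eta i}Z$. A step removes at most two vertices from $C$, so a leaf reached in $h$ steps has $2h+i\ge n-4N(I)$. The lemma follows, since $\lambda\ge1.44$.
\end{proof}

\begin{theorem}\label{thm:upper}
For $1\le k\le n/2$, Algorithm~1 with $L=36n/k$ has search space $O(T(n,k))$ and runs in $O(n^2T(n,k))$ time.
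\end{theorem}
\begin{proof}
Take $x=\min\{x_*,1-n^{-1/2}\}$. Then $k/n\le x\le10k/n$, so Lemma~\ref{lem:slack} applies. Also $x^{-k}\lambda(x)^n=O(\sqrt k\,T(n,k))$. Indeed, if $x\ne x_*$, then $\lambda=P$ on $[x,x_*]$. On this interval, of length at most $n^{-1/2}$, the derivative of $n\log P-k\log x$ is $O(\sqrt n)$ by \eqref{eq:saddle}.

A random completion saturates a given piece with probability at most $11/15$. By Lemma~\ref{lem:local}, it is admissible with probability at most
\[
O((1+xN)^{-1/2})+(11/15)^N=O((1+xN)^{-1/2}).
\]
Each admissible completion has weight at least $x^k$. So a leaf $I$ has $O\bigl(x^{-k}Z(I)/\sqrt{1+xN(I)}\bigr)$ admissible completions.

By Lemma~\ref{lem:slack}, the leaves with $N(I)\ge n/8$ contribute $O(x^{-k}\lambda^n/\sqrt{xn})$ in total. The other leaves contribute $O(x^{-k}\lambda^ne^{-\gamma yn/2})$. Since $xn\ge k$ and $yn\ge\sqrt n$, both quantities are $O(x^{-k}\lambda^n/\sqrt k)$. Lemma~\ref{lem:correct} completes the proof.
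\end{proof}

\subsection{Using the Diameter-Two Property}\label{sec:degen}

Let $\delta$ and $\Delta$ be the degeneracy and maximum degree of $G$. A $k$-defective clique with at least $k+2$ vertices induces a subgraph of $G$ of diameter at most two~\cite{chen}. Jang et al.~\cite{jang} use this to obtain search space $O(n3^{\delta/3}(\delta\Delta)^k)$. We apply our measure to their decomposition.

\begin{corollary}
If $1\le k\le\delta\Delta$, the solutions with at least $k+2$ vertices can be enumerated with search space $O\bigl(n\,3^{\delta/3}(e\delta\Delta/k)^k\bigr)$.
\end{corollary}
\begin{proof}
Fix a degeneracy ordering of $G$. For a vertex $v$, let $C_v$ consist of its later $G$-neighbors and those of their $G$-neighbors that come after $v$. Every required solution with first vertex $v$ lies in $\{v\}\cup C_v$. The instance $(\{v\},C_v)$ has at most $\delta$ open vertices, and $|C_v|\le\delta\Delta$. Since $\lambda\le3^{1/3}P$, its measure is at most $3^{\delta/3}P^{\delta\Delta}$. Run the algorithm from it with $L=\infty$. By Lemma~\ref{lem:ratio}, there are at most $x^{-k}3^{\delta/3}P^{\delta\Delta}$ admissible completions. Take $x=k/(\delta\Delta)$.
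\end{proof}

\section{More than $n/2$ Missing Edges}\label{sec:large}

In this range a classical construction is already nearly optimal. The subsets of $V$ can be partitioned into \emph{symmetric chains}, each containing one set of every size from some $j$ to $n-j$~\cite{btk}. The bracketing rule of Greene and Kleitman~\cite{gk} generates the chain through a given set in $O(n^2)$ time.

\begin{theorem}\label{thm:chain}
For $k>n/2$, all solutions can be enumerated by examining $T(n,k)$ chains, each in $O(n^2)$ time. If $s\ge n/2$, then $M(n,k)=T(n,k)$.
\end{theorem}
\begin{proof}
Every solution has at least $s$ vertices, so its chain contains a set of size $\max\{s,\lceil n/2\rceil\}$. For each set of that size, generate its chain and test the last member with $e(S)\le k$, if any, for maximality. No other member of the chain can be a solution. If $H=K_n$, the solutions are exactly the $s$-subsets.
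\end{proof}

\begin{theorem}\label{thm:largelower}
There is a constant $\gamma_0$ with the following property. Suppose $k>n/2$ and $s<n/2$. Then $M(n,k)=\Omega(2^n/\sqrt k)$, and $M(n,k)=\Omega(2^n/\sqrt n)$ if $k>\gamma_0n\log n$.
\end{theorem}
\begin{proof}
Assume that $n$ is large, and let $h=\lceil k/n\rceil\le2k/n$. Put $a=h$ if $k\le\gamma_0n\log n$, and $a=0$ otherwise. Split $V$ into a set $A$ of size $2a$ and a set $U$ of size $n'=n-2a$. Arrange $U$ on a circle and order its pairs by cyclic distance. Let $H_m$ contain all edges between $A$ and $U$ and the first $m$ pairs of $U$. Degrees within $U$ differ from $2m/n'$ by at most $2$.

Let $S$ be the union of a uniformly random $a$-subset of $A$ and an independent uniformly random subset of $U$. Its number $e_m(S)$ of edges in $H_m$ has mean $an'/2+m/4$. For $m\le5k$, changing one vertex of $U$ changes $e_m(S)$ by $O(k/n)$. Hence the variance is $O(k^2/n)$ by the Efron--Stein inequality.

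For a large constant $\gamma_1$, let $m_\pm$ be $4k-2an'\pm\gamma_1k/\sqrt n$, rounded and truncated to $[0,\binom{n'}2]$. Consider the events
\[
e_{m_-}(S)\le k-h\qquad\text{and}\qquad e_{m_+}(S)\ge k.
\]
If its endpoint is not truncated, each event has probability at least $0.9$ by Chebyshev's inequality. Only two truncations are possible.
\begin{itemize}
\item If $a=h$, we may have $m_-=0$. The first event then holds whenever $|S\cap U|\le n'/2$, since $an'/2\le k-h$.
\item If $a=0$, we may have $m_+=\binom n2$. The second event then holds whenever $|S|\ge n/2$, since $s<n/2$.
\end{itemize}
Thus both events hold together with probability at least $0.4$.

With probability $1-o(1)$, every vertex has at least $h$ neighbors in $S$ in the graph $H_{m_-}$. For $a=h$, the edges between $A$ and $U$ ensure this. For $a=0$, all degrees are at least $7k/n$, and we use the Chernoff bound and a union bound, with $\gamma_0$ large.

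Suppose all three events hold. Since $e_m(S)$ grows by at most one at a time, at least $h$ values $m\in[m_-,m_+]$ satisfy $k-h<e_m(S)\le k$. For each of them, $S$ is a solution for $H_m$. Averaging over the $O(k/\sqrt n)$ values of $m$ gives a graph with
\[
\Omega\Bigl(\binom{2a}a2^{n'}\,\frac{h\sqrt n}k\Bigr)=\Omega\Bigl(\frac{2^n}{\sqrt{(a+1)n}}\Bigr)
\]
solutions.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:lower}, \ref{thm:upper}, \ref{thm:chain} and~\ref{thm:largelower}.

\section{Conclusion}

We determined the worst-case number of maximal $k$-defective cliques up to an absolute constant for $k=O(n)$ and for $k=\Omega(n\log n)$, with algorithms of matching search space. For $n\ll k\ll n\log n$ we have not determined the exact order: it lies between $2^n/\sqrt k$ and $2^n/\sqrt n$. Our results concern the worst case, and we have not evaluated the algorithm experimentally.

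\appendix
\section{Proof of Lemma~\ref{lem:num}}\label{app}

By AM--GM, $z\le4/27$ and $z\le P^3/27$. Put $\ell=1.44+0.45x$. Then $\lambda\ge u_2\ge\ell$, because
\[
D_3-\ell^3=0.9x(x-0.486)^2+0.014016-0.0119364x+0.008875x^3>0.
\]
We also use
\begin{align*}
W&=D_4-D_3=1+3x+3x^3+x^6=P^3-z(3+x+x^2+x^3),\\
F&=D_4-P^4=3+2x-6x^2-x^4+x^6.
\end{align*}
The polynomial $F$ is concave on $[0,7/8]$, with $F(0)=3$, $F(0.8)>0.6125$ and $F(7/8)>0$. It is therefore positive on that interval.

\paragraph{Part (a).}
The lower bounds follow from $\lambda\ge\ell$ and $F>0$. For the upper bound, note that $1-3x^2+3x^4>0$ and
\[
(P+y^2)^3-D_3\ge3P^2y^2-(2-3x^2)=1-3x^2+3x^4.
\]
Using $P\ge1+x^2$ and $2x\le1+x^2$, we also get
\[
(P+y^2)^4-D_4\ge4P(1-x^2)^2-F\ge x^2(1-3x^2+3x^4).
\]

\paragraph{Part (b).}
On a compact interval, a strict inequality suffices.

For $j=1$, use $P(1+P)^2-(1+P^4)=x+yP^2(2+x)>0$.

For $j=2$, use $\theta_4\le1$, $\lambda u_2^4\ge D_3\ell^2$, and
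\[
D_3\ell^2-(2+x)^2-P^4=0.0047+y(1.2161+3.3249x+0.8204x^2-0.4985x^3-0.2025x^4)>0.
\]

For $j=3$, we have $\lambda^5-u_2^4\ge\lambda(\lambda^4-D_3)\ge\lambda W$ and $\theta_4^{-8}\ge1+z$. It suffices to prove $\lambda W(1+z)\ge P^4+\Omega(y)$. Now
\[
W(1+z)=P^3-zJ,\qquad J=2-2x+x^2-2x^3-x^6.
\]
The function $J$ is decreasing and $J(0.8)<-0.2$. This settles $x\ge0.8$, using $\lambda\ge P$. On $[0,0.8]$ we have $|J'|<8$, so $J\le8(0.8-x)$. Also $\ell-P=0.55(0.8-x)$ and $\ell\le1.8$. Therefore, for $x<0.8$,
\[
\ell(P^3-zJ)-P^4\ge(0.8-x)P^3\bigl(0.55-8\cdot1.8/27\bigr)>0.
\]

For $j\ge4$, we have $A_j=1$ and $B_j\le B_4$. It suffices to prove
\[
\lambda^4(\lambda-1)(1+z/2)^3\ge P^4+\Omega(y).
\]
Note that $x(1+z/2)^3\ge x(1+\frac32z)=1-y(1-\frac32x^3)$. We distinguish three ranges.
\begin{itemize}
\item If $x\ge7/8$, then $\frac32x^3\ge1029/1024$, and $\lambda\ge P$ suffices.
\item If $0.8\le x\le7/8$, use $\lambda^4\ge D_4$ and $\lambda-1\ge x$. We need $F>yD_4(1-\frac32x^3)$. Put $t=7/8-x$. Concavity gives $F\ge8.1t$. Also $1-\frac32x^3<3.45t$, and $yD_4$ is decreasing on this interval and is at most $2.23$. The claim follows from $3.45\cdot2.23<8.1$.
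\item If $x\le0.8$, use $\lambda-1\ge0.44P$. We need $P^3/D_4<0.44(1+z/2)^3$. The left side is increasing, since $3D_4-PD_4'=6+12xy-6x^5-3x^6>0$. At $0.45$, $0.5$ and $0.8$ it is less than $0.44$, $0.45$ and $0.525$, respectively. On $[0,0.45]$, $[0.45,0.5]$ and $[0.5,0.8]$, we have $z\ge0$, $z\ge0.11$ and $z\ge1/8$. So the right side is at least $0.44$, $0.51$ and $0.527$, respectively.
\end{itemize}

\paragraph{Part (c).}
Put $m=\rho-1$, $p=x/P$ and
\[
g=1-r=\frac yP\bigl(P-\theta^{-2(\rho-2)}\bigr)\le py\le\frac y2.
\]
The first assertion is equivalent to $p(1-(1-g)^m)\ge1-\theta^{2m}$.

For $\rho=3$, we have $\frac12-p\ge y/4\ge pxy/2$, and hence $(1-z/P)(1+xy/2)\ge1$. It follows that $\theta^{-2}\le1+xy/4$ and $g\ge py(1-y/4)$. Therefore
\[
pg(2-g)\ge\frac z{P^2}\Bigl(1-\frac y4\Bigr)\Bigl(2-\frac y2\Bigr)\ge\frac zP=1-\theta^4.
\]

For $\rho\ge4$, Bernoulli's inequality gives $1-\theta^{2m}\le mz/(m+1)$. If $\rho=4$, then $g=py(1-xy/2)\ge xy/2$ and $1-g\ge P/2$. So
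\[
p(1-(1-g)^3)\ge3pg(1-g)\ge3z/4.
\]

If $\rho\ge5$, then $\theta^{-2(\rho-2)}\le(1+z/2)^2$. Thus $g\ge pyh$, where $h=1-xy-x^3y^2/4>2/3$. Since $1-(1-g)^m\ge mg/(1+(m-1)g)$, it suffices to show
\[
\frac{(m+1)g}{1+(m-1)g}\ge Pxy.
\]
The left side increases with $g$, and with $m$ because $g\le1/2$. Taking $m=4$ and $g=pyh$ reduces the claim to $5h-3Pxyh\ge P^2$. Using $h\le1-xy$ in the second term, we obtain
\begin{align*}
5h-3Pxyh-P^2&\ge4-10x+7x^2-3x^3+3x^4\\
&=3\bigl(x^2-\tfrac x2-\tfrac18\bigr)^2+\bigl(7x^2-\tfrac{83}8x+\tfrac{253}{64}\bigr)>0,
\end{align*}
as the last quadratic has negative discriminant.

If $\rho x\ge36$, then $g\ge xy/3$ gives $r^\rho\le1/(1+12y)$. For $y\le1/4$, we get
\[
\theta^{-\rho}(1+r^\rho)\le(1+y/2)(2-3y)\le P-y.
\]
For $y\ge1/4$, the left side is at most $\frac{29}{27}\cdot\frac54<1.35$, while $\lambda\ge1.44$.

\paragraph{Part (d).}
The function $Q_{1,2}=(1+P^2)/(1+P)$ is convex, so it is at most $1+2x/3\le0.9\ell$. Since $\theta_3^2\le1-z/(2P)$ and $2+x+P^2=D_3+z$, we have
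\[
2+x+P^2\theta_3^2\le D_3+zy/2\le D_3+1/32.
\]

\paragraph{Part (e).}
First, $Q_{1,3}=(1-P+P^2)/\sqrt{1+P}\le P\sqrt{1+P}/2\le0.9\lambda$.

Next, $\sqrt{2+x}\le(4.56+x)/3.2$ and $\theta_3^3\le1-3z/(4P)$ give
\[
D_3Q_{2,3}\le3.85+5.05x+2.5625x^2+0.25x^3+0.75x^4+0.75x^5.
\]
Subtracting this polynomial from $(1-f)\ell D_3$ leaves
\begin{align*}
&(x-0.44)^2(0.18+1.09x-0.72x^2-0.567x^3+0.045x^4)\\
&\quad+10^{-3}(3.152+0.376x+3.092x^2-0.8288x^3+2.328x^4+0.6x^5).
\end{align*}
The quartic factor is concave on $[0,1]$ and positive at both ends. The second line is also positive. Hence $Q_{2,3}\le(1-f)\lambda$.

Finally, $\theta_3^6\le(1-z/P)(1-z/(2P))$ gives
\[
P^3\theta_3^6-W\le zy\Bigl(1+\frac{y^2P}2\Bigr)\le\frac{Py}{27}\Bigl(P^2+\frac{P^3y^2}2\Bigr).
\]
The last bracket equals $\frac32+\frac52x-x^3+\frac12x^4+\frac12x^5\le\frac32+\frac52x$. This is at most $\frac35D_3$, because $x^3+\frac14+\frac14\ge\frac76x$ by AM--GM. Thus $P^3\theta_3^6-W\le(1-x^2)D_3/45=\frac29fD_3$, as required. \qed

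\end{document}
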